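\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\DeclarePairedDelimiter{\form}{\langle}{\rangle}
\newcommand\bR{\mathbb{R}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\supp{\operatorname{supp}}
\DeclareMathOperator\Homeo{Homeo}
\newcommand\sse{\subseteq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the dichotomy for chain groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Koberda and Lodha proved that a chain group either acts minimally and has a simple commutator subgroup, or has a canonical quotient which is a minimal chain group. We give a short, self-contained proof of their theorem. Simplicity follows from two applications of one observation: a group acting on the line without a global fixed point can move a left half-line off a right half-line. The argument needs no simplicity criterion and no contraction property of the action. It also applies to all prechain groups, and it reproves the one fact about Thompson's group $F$ that the theorem requires.
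\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we give an elementary proof of the structure theorem for the chain groups of Kim, Koberda and Lodha~\cite{KKL}. These groups generalize Thompson's group $F$, and their commutator subgroups include uncountably many pairwise non-isomorphic simple groups acting on the interval.

Write $\Homeo^+(\bR)$ for the group of increasing homeomorphisms of the line, and put $\supp f=\{x\in\bR\mid f(x)\ne x\}$. Open intervals $J_i=(l_i,r_i)$, where $1\le i\le n$, form a \emph{chain} if
\[
l_i<l_{i+1}<r_i<r_{i+1}\quad(1\le i\le n-1),\qquad r_i\le l_{i+2}\quad(1\le i\le n-2).
\]

\begin{setting}\label{set}
Fix $n\ge2$ and a chain $J_1,\ldots,J_n$. For each $i$, take $f_i\in\Homeo^+(\bR)$ with $\supp f_i=J_i$ and with $f_i(x)>x$ on $J_i$. Let $G=\form{f_1,\ldots,f_n}$.
\end{setting}

Following~\cite{KKL}, such a group is an \emph{$n$--prechain group}, and it is an \emph{$n$--chain group} when $\form{f_i,f_{i+1}}\cong F$ for all $i<n$. We always consider the action of $G$ on its support $(l_1,r_n)$, which we identify with $\bR$. Thus $l_1=-\infty$ and $r_n=\infty$, all other endpoints are finite, and $G$ has no global fixed point. The group is \emph{minimal} if all of its orbits are dense.

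\subsection{Main results}
The theorem to be proved is~\cite[Theorem 1.3]{KKL}.

\begin{thm}[Kim--Koberda--Lodha]\label{thm:main}
Every $n$--chain group $G$ falls into exactly one of two cases.
\begin{enumerate}[(i)]
\item
$G$ is minimal. Then all proper quotients of $G$ are abelian, and the commutator subgroup $G'$ is simple.
\item
Some orbit of $G$ has a perfect, totally disconnected closure. Then there is a canonical surjection from $G$ onto a minimal $n$--chain group.
\end{enumerate}
\end{thm}

The surjection in (ii) is obtained by collapsing the gaps of the unique minimal invariant set. Our proof gives a little more at no extra cost.

\begin{thm}\label{thm:extra}
Theorem~\ref{thm:main} remains true when ``chain group'' is replaced by ``prechain group'' in both places. In case (ii), the kernel of the surjection is the largest normal subgroup of $G$ with nonabelian quotient; in particular, it depends only on the abstract group $G$.
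\end{thm}

The idea is the following. For $i<j$, the support of $f_i$ lies in a left half-line and that of $f_j$ lies in a right half-line. A nontrivial normal subgroup $N$ of a minimal group has no global fixed point, so some element of $N$ moves the first half-line off the second. Hence $f_i$ and $f_j$ commute modulo $N$. A second use of the same displacement shows that normal subgroups of $G'$ are normal in $G$, and this already proves the assertions in (i).

\subsection{Notes and references}

\subsubsection{Earlier proofs}
The proof in~\cite{KKL} quotes Higman's simplicity criterion~\cite{Higman}. To apply it, one first shows that $G'$ can carry any compact set into any nonempty open set \cite[Lemmas 2.6 and 3.6]{KKL}. The criterion then gives the simplicity of $G''$. The equality $G''=G'$, which is deduced from $F''=F'$, and the triviality of the center are proved separately \cite[Lemma 3.3]{KKL}. The theorem is also presented in the monograph~\cite{KK}, and simplicity results for two-generator prechain groups appear in~\cite{KL}.

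There are general criteria which can replace Higman's, such as those of Gal--Gismatullin~\cite[Theorem 3.1]{GG} and of Brum--Matte Bon--Rivas--Triestino~\cite{BMRT}. Like Higman's, they are applied by finding a small interval that one nontrivial element moves off itself, and then contracting supports into that interval. They too concern the commutator subgroup of a group of compactly supported homeomorphisms, which must afterwards be identified with $G'$. None of these steps occurs below.

\subsubsection{Sources of the ideas}
The two commutator manipulations in Proposition~\ref{prop:normal} are known. The first goes back to Higman, and both appear in~\cite[Section 2]{GG}. The second is also the device behind \cite[Lemma 3.6(2)]{KKL}. The closest earlier argument is that of Kato~\cite[Theorem 1.1]{Kato}, who applies the first manipulation to pairs of generators; for her groups of circle homeomorphisms, she obtains the required displacement by contraction.

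The simplification here is to work with the unbounded supports of the generators, and to take the displacing element from the whole normal subgroup. Its existence then follows from the familiar fact that a group with no global fixed point on the line has unbounded orbits. The construction of the minimal set and the collapsing of its gaps are classical (see~\cite[Chapter 2]{Navas}), and we use them as in~\cite[Section 3.2]{KKL}. We include their proofs so that nothing is left to a citation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Supports and Thompson's group}
Our convention is $[f,h]=fhf^{-1}h^{-1}$. We have $\supp(hfh^{-1})=h(\supp f)$, and homeomorphisms with disjoint supports commute. In a prechain group, $f_{i+1}$ moves $r_i$ and hence does not preserve $\supp f_i$. Therefore
\begin{equation}\label{eq:noncomm}
[f_i,f_{i+1}]\ne1\qquad(1\le i<n).
\end{equation}

As in~\cite[Section 2]{KKL}, we take $F$ to be the group $\form{a,b}\le\Homeo^+(\bR)$, where $a(x)=x+1$ and where $b(x)$ equals $x$ on $(-\infty,0]$, equals $2x$ on $[0,1]$, and equals $x+1$ on $[1,\infty)$. We assume no properties of this group.

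\subsection{Displacing a half-line}

\begin{lem}\label{lem:displace}
Let $H\le\Homeo^+(\bR)$ have no global fixed point, and let $f,g\in\Homeo^+(\bR)$. Suppose that one of $\supp f$ and $\supp g$ is bounded above and the other is bounded below. Then $hfh^{-1}$ commutes with $g$ for some $h\in H$.
\end{lem}

\begin{proof}
A finite supremum or infimum of an $H$--orbit would be fixed by $H$, so every orbit is unbounded in both directions. If $\supp f\sse(-\infty,x)$ and $\supp g\sse(y,\infty)$, choose $h\in H$ with $h(x)<y$. If $\supp f\sse(x,\infty)$ and $\supp g\sse(-\infty,y)$, choose $h\in H$ with $h(x)>y$. In either case $h(\supp f)$ is disjoint from $\supp g$.
\end{proof}

\section{Normal subgroups of prechain groups}\label{sec:normal}

\begin{prop}\label{prop:normal}
Let $G$ be a prechain group as in Setting~\ref{set}.
\begin{enumerate}
\item
A normal subgroup of $G$ with no global fixed point contains $G'$.
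\item
Every normal subgroup of $G'$ is normal in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $N$ be such a subgroup, and let $i<j$. Since $\supp f_i$ is bounded above and $\supp f_j$ is bounded below, Lemma~\ref{lem:displace} gives $h\in N$ such that $hf_ih^{-1}$ commutes with $f_j$. So $f_i$ and $f_j$ commute in $G/N$, and $G/N$ is abelian.

(2) The elements of $G$ whose support is bounded above form a normal subgroup. It contains $f_1,\ldots,f_{n-1}$, so it has cyclic quotient and contains $G'$. The same holds with ``below'' and $f_2,\ldots,f_n$. Thus every element of $G'$ has bounded support.

Now let $N\trianglelefteq G'$, let $t\in N$, and let $f=f_i^{\pm1}$. As $\supp f$ is bounded on at least one side, Lemma~\ref{lem:displace} gives $h\in G$ such that $hf^{-1}h^{-1}$ commutes with $t$. Then
\[
ftf^{-1}=f\,(hf^{-1}h^{-1})\,t\,(hf^{-1}h^{-1})^{-1}f^{-1}=[f,h]\,t\,[f,h]^{-1}\in N.\qedhere
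\]
\end{proof}

\begin{cor}\label{cor:simple}
If $G$ is a minimal prechain group, then all proper quotients of $G$ are abelian and $G'$ is simple.
\end{cor}

\begin{proof}
Let $N\ne1$ be a normal subgroup of $G$ or of $G'$. By part (2) of Proposition~\ref{prop:normal}, it is normal in $G$ in either case. Its set of global fixed points is therefore a proper closed $G$--invariant subset of $\bR$, which is empty by minimality. Part (1) gives $G'\le N$. Finally, $G'\ne1$ by~\eqref{eq:noncomm}.
\end{proof}

\begin{rem}
The supports of the generators need not be intervals for this argument. It applies to any nonabelian group $\form{f_1,\ldots,f_n}\le\Homeo^+(\bR)$ with all orbits dense, provided that $\supp f_i$ is bounded above for $i<n$ and bounded below for $i>1$.
\end{rem}

\section{The dichotomy}\label{sec:dichotomy}

\subsection{The minimal invariant set}
For a prechain group $G$ as in Setting~\ref{set}, let $\Lambda$ be the closure of the orbit of $r_1$.

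\begin{lem}\label{lem:Lambda}
The following hold.
\begin{enumerate}
\item
Every nonempty closed $G$--invariant set contains $\Lambda$. In particular, $G$ is minimal if and only if $\Lambda=\bR$.
\item
For each $i$, the set $\Lambda\cap J_i$ accumulates at both ends of $J_i$.
\item
Either $\Lambda=\bR$, or $\Lambda$ is perfect and nowhere dense.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be nonempty, closed and invariant. If $x\in C\cap J_i$, then $f_i^k(x)$ tends to $r_i$ as $k\to\infty$ and to $l_i$ as $k\to-\infty$. So $C$ contains the finite endpoints of $J_i$, and hence meets the intervals adjacent to $J_i$ in the chain. Since the intervals cover $\bR$, it follows that $C$ meets all of them and contains $r_1$. This proves (1), and taking $C=\Lambda$ proves (2).

The accumulation points of $\Lambda$ form a closed invariant set containing $r_1$, so $\Lambda$ is perfect. The boundary of $\Lambda$ is also closed and invariant, so by (1) it is either empty or all of $\Lambda$. These two possibilities give (3).
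\end{proof}

We can now recover the one classical fact about $F$ that we need (cf.~\cite[Theorem 4.3]{CFP}).

\begin{cor}\label{cor:F}
A nonabelian quotient of $F$ is isomorphic to $F$.
\end{cor}

\begin{proof}
The generators $b^{-1}a$ and $b$ have supports $(-\infty,1)$ and $(0,\infty)$, and they move points to the right. So $F$ is a prechain group with $r_1=1$. The orbit of $1$ contains $\bZ$. If it contains $2^{-k}\bZ$, then it contains $2^{-k-1}\bZ$, because $b^{-1}(x)=x/2$ on $[0,2]$ and $a$ is the unit translation. Hence $\Lambda=\bR$. Now apply Lemma~\ref{lem:Lambda}(1) and Corollary~\ref{cor:simple}.
\end{proof}

\subsection{The minimal quotient}
Suppose that $\Lambda\ne\bR$, and call the components of $\bR\setminus\Lambda$ \emph{gaps}. By Lemma~\ref{lem:Lambda}, the gaps are bounded, their union is dense, and no two of them share an endpoint. Ordered from left to right, they thus form a countable dense linear order with no first or last element. By Cantor's theorem, every such order is isomorphic to $\bQ$; fix an isomorphism $U\mapsto q(U)$.

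The group $G$ permutes the gaps and preserves their order, so it acts on $\bQ$ by increasing bijections. Each of these extends uniquely to a homeomorphism of $\bR$, and we obtain a homomorphism
\[
\Phi\colon G\to\Homeo^+(\bR).
\]
A different choice of $q$ only conjugates $\Phi$ by an element of $\Homeo^+(\bR)$.

\begin{lem}\label{lem:quotient}
The elements $\Phi(f_1),\ldots,\Phi(f_n)$ generate a minimal $n$--prechain group, which is an $n$--chain group if $G$ is one.
\end{lem}

\begin{proof}
Define $\pi(x)=\sup\{q(U)\mid U\text{ is a gap and }\inf U<x\}$, and put $\pi(\pm\infty)=\pm\infty$. The map $\pi\colon\bR\to\bR$ is nondecreasing and takes the value $q(U)$ on each gap $U$. Its image is dense, so it is continuous and onto. For $g\in G$, the identity $\pi g=\Phi(g)\pi$ holds on the gaps, and hence everywhere.

If an interval $(x,y)$ contains a point $z\in\Lambda$, then $(x,z)$ and $(z,y)$ meet different gaps, so $\pi(x)<\pi(y)$. By Lemma~\ref{lem:Lambda}(2), this gives
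\[
\pi(l_i)<\pi(l_{i+1})<\pi(r_i)<\pi(r_{i+1}).
\]
Also $\pi(r_i)\le\pi(l_{i+2})$, so the intervals $I_i=(\pi(l_i),\pi(r_i))$ form a chain covering $\bR$. A point outside $I_i$ is the image of a point outside $J_i$, and is thus fixed by $\Phi(f_i)$. A point $y\in I_i$ equals $\pi(x)$ for some $x\in J_i$, and
\[
\Phi(f_i)^k(y)=\pi(f_i^k(x))\longrightarrow\pi(r_i)>y\qquad(k\to\infty),
\]
which forces $\Phi(f_i)(y)>y$. So $\Phi(G)$ is an $n$--prechain group.

If $C$ is nonempty, closed and $\Phi(G)$--invariant, then $\pi^{-1}(C)$ contains $\Lambda$ by Lemma~\ref{lem:Lambda}(1). As $\pi$ sends the endpoints of a gap $U$ to $q(U)$, we get $\bQ\sse C$ and $C=\bR$. Thus $\Phi(G)$ is minimal.

Finally, suppose $G$ is a chain group. Then $\form{\Phi(f_i),\Phi(f_{i+1})}$ is a quotient of $F$, and it is nonabelian by~\eqref{eq:noncomm} applied to $\Phi(G)$. It is isomorphic to $F$ by Corollary~\ref{cor:F}.
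\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:extra}]
Let $G$ be a prechain group. If $\Lambda=\bR$, then every orbit is dense, so (ii) fails, and Corollary~\ref{cor:simple} gives the assertions in (i). If $\Lambda\ne\bR$, then $G$ is not minimal, and the orbit closure $\Lambda$ is perfect and totally disconnected by Lemma~\ref{lem:Lambda}(3). Lemma~\ref{lem:quotient} gives the surjection in (ii), for both chain groups and prechain groups.

It remains to describe $\ker\Phi$. The quotient $\Phi(G)$ is nonabelian by~\eqref{eq:noncomm}. Let $N\trianglelefteq G$ be any normal subgroup with nonabelian quotient. By Proposition~\ref{prop:normal}(1), its set of global fixed points is nonempty. This set is closed and $G$--invariant, so it contains $\Lambda$. Hence $N$ preserves every gap, and $N\le\ker\Phi$.
\end{proof}

\end{document}
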